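\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\M}{\mathcal{M}}
\newcommand{\cont}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\inte}{Int}

\newtheorem*{teoA}{Theorem A}
\newtheorem*{teoB}{Theorem B}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}

\title{A short proof of the classification of minimal sets\\ for surface homeomorphisms.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of A. Passeggi and J. Xavier classifying the minimal sets of homeomorphisms of closed oriented hyperbolic surfaces. It uses only the Lefschetz fixed point theorem and the basic topology of surfaces. Neither the circle at infinity nor Moore's decomposition theorem is needed.

We also recover their description of the minimal sets whose complement has an essential component.
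\end{abstract}

\section{Introduction.}

In \cite{K} F. Kwakkel described the minimal sets of non-resonant torus homeomorphisms in terms of their complement. T. J\"ager, F. Kwakkel and A. Passeggi removed the assumption on the homeomorphism in \cite{JKP}, and A. Passeggi and J. Xavier treated the surfaces of higher genus in \cite{PX}.

The purpose of this article is to give a simpler proof of the classification in \cite{PX}, which is Theorem A below. We also prove its complement, Theorem B. No result of these three papers is used.

We first fix the terminology. Surfaces are oriented, and $g(S)$ is the genus of $S$. When $S$ is closed and $g(S)\geq 1$, we write $p:\tilde S\to S$ for the universal covering and $G$ for its group of covering transformations, which is torsion free. The \emph{domains} of a compact set $X\subset S$ are the connected components of $X^c=S\setminus X$. A domain $U$ is \emph{fully essential} if $\pi_1(U)\to\pi_1(S)$ is onto, and \emph{essential} if this map is neither zero nor onto. It is \emph{bounded} if the components of $p^{-1}(U)$ are relatively compact. The set of essential domains of $X$ is $\E(X^c)$.

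Let $\M$ be a minimal set of a homeomorphism $f$ of $S$. A domain $U$ of $\M$ is \emph{periodic} if $f^k(U)=U$ for some $k\geq1$, and \emph{wandering} if there is no such $k$. We call $\M$ an \emph{extension of a periodic orbit} (resp.\ \emph{of a minimal Cantor set}) if there are a continuous map $h:S\to S$ homotopic to the identity and a homeomorphism $\hat f$ of $S$ such that:
\begin{itemize}
\item[(i)] $h\circ f=\hat f\circ h$;
\item[(ii)] $h(\M)$ is a periodic orbit (resp.\ a minimal Cantor set) of $\hat f$, and the fiber of $h$ over each point of $h(\M)$ contains exactly one component of $\M$.
\end{itemize}

\begin{teoA}[\cite{PX}]
Let $f$ be a homeomorphism of a closed surface $S$ with $g(S)\geq2$, and let $\M$ be a minimal set of $f$. Exactly one of the following holds.
\begin{itemize}
\item[(1)] Every domain of $\M$ is a disk. At least one of them is unbounded, and the bounded ones are wandering.
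\item[(2)] Some domain of $\M$ is essential, and $\M$ is a disjoint union of continua $\cont_0,\dots,\cont_{n-1}$ with $f(\cont_i)=\cont_{i+1}$ (indices mod $n$). Each $\cont_i$ contains a component of $\partial V$ for some $V\in\E(\M^c)$.
\item[(3)] One domain of $\M$ is fully essential and the others are bounded disks. The set $\M$ is an extension of a periodic orbit or of a minimal Cantor set.
\end{itemize}
\end{teoA}

Accordingly, $\M$ is said to be of type 1, 2 or 3. On a closed surface of any genus, type 1 means that all domains are disks. A connected minimal set $\cont$ of $f$ is \emph{reducible to a type 1 minimal set} if $f|_{\cont}$ is conjugate to $\hat f|_{\cont'}$, where $\hat f$ is a homeomorphism of a closed surface $S'$ with $g(S')<g(S)$ and $\cont'$ is a type 1 minimal set of $\hat f$.

A continuum $Q\subset S$ is \emph{annular} if it lies in an essential open annulus $A$ such that $A\setminus Q$ has exactly two components, both essential. Such a continuum is a decreasing intersection of essential closed annuli (see \cite[Section 2]{Ko}). A \emph{circloid} is an annular continuum which contains no smaller one.

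\begin{teoB}[\cite{PX}]
Let $\M=\cont_0\cup\dots\cup\cont_{n-1}$ be of type 2 in Theorem A. There are $N>0$ and a closed surface $S'$ such that each $\cont_k$ is minimal for $f^N$ and reducible to a type 1 minimal set $\cont_k'\subset S'$. Moreover:
\begin{itemize}
\item[(2i)] if $g(S')=0$, then each $\cont_k$ is the boundary of a circloid, $\#\E(\cont_k^c)\leq2$, and all disks among the domains of $\M$ are wandering;
\item[(2ii)] if $g(S')>0$, then all bounded disks among the domains of $\M$ are wandering, and at least $\#\E(\cont_k^c)$ domains of $\cont_k'$ in $S'$ are unbounded fixed disks.
\end{itemize}
\end{teoB}

Our proof departs from the one in \cite{PX} at three points.
\begin{itemize}
\item To see that a type 2 minimal set has finitely many components, Passeggi and Xavier show that every essential domain is periodic. This requires a study of families of parallel annuli through their points at infinity. We observe that \emph{one} periodic domain, essential or not, is enough, and that a periodic point of $f$ supplies it. An Euler characteristic count then gives the result.
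\item Bounded periodic disks are excluded in \cite{JKP,PX} by a sequence of lemmas that count multiplicities of boundary points. We take a minimal set of a lift instead, and note that it projects injectively.
\item In type 3, the semiconjugacy is obtained in \cite{JKP,PX} by filling the components of $\M$, checking upper semi-continuity, and applying the theorems of Moore \cite{M} and Roberts--Steenrod \cite{RS}. We obtain it directly by shrinking nested disks.
\end{itemize}

Several ingredients come from earlier work. Using minimality to cover $\M$ by disks, as in Proposition \ref{prel}(i), is an idea of \cite{PX}. The periodic point is due to Fuller \cite{F}, and serves in \cite{PX} to find the unbounded disk of case (1). The count in Proposition \ref{prel}(ii) is a version of the familiar finiteness of the ends of a domain (compare \cite{Ko,PX}). Lemma \ref{shrink} is the classical shrinking argument for an easy special case of Moore's theorem. Capping a neighborhood of a continuum is done in \cite{Ko,PX}; here an extremal choice of the neighborhood replaces the analysis of ends and the isotopies.

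Theorems A and B are proved in Section \ref{proofs}, and Section \ref{surgery} is needed only for Theorem B. Case (2i) of Theorem B relies, as it does in \cite{PX}, on a theorem of Matsumoto and Nakayama about the sphere. That theorem is used nowhere else.

\section{A preliminary classification.}

Throughout, $S$ is a closed surface of genus $g\geq1$ and $\M$ is a minimal set of a homeomorphism $f$ of $S$. We say that $\M$ is \emph{small} if there is an open set $W\subset S$, all of whose loops are contractible in $S$, such that $W\cap\M$ is non-empty and compact. In this section we prove the following dichotomy.

\begin{prop}\label{prel}
\begin{itemize}
\item[(i)] If $\M$ is small, it lies in the interior of a finite union of pairwise disjoint closed disks.
\item[(ii)] If $\M$ is not small and $U$ is one of its domains, then $\pi_1(U)\to\pi_1(S)$ is injective, $U$ is either a disk or essential, and $\partial U$ meets at most $2g$ components of $\M$.
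\end{itemize}
\end{prop}

A \emph{subsurface} is a compact two-dimensional submanifold $K$, possibly with boundary. Its \emph{pieces} are the components of the complement of $\inte K$. We use the following standard facts freely. A compact set has arbitrarily small subsurface neighborhoods, which can be taken connected if the set is connected. A connected open set is exhausted by connected subsurfaces. A contractible simple closed curve bounds a disk \cite{E}, and when $g\geq1$ two closed disks with disjoint boundaries are nested or disjoint.

\begin{lema}\label{euler}
Let $K$ be a connected subsurface with $b$ boundary circles in a closed surface $\Sigma$ of any genus.
\begin{itemize}
\item[(a)] If $g(K)=g(\Sigma)$, then all pieces of $K$ are disks. This applies whenever $\pi_1(K)\to\pi_1(\Sigma)$ is onto.
\item[(b)] If no piece of $K$ is a disk, then $b\leq 2g(\Sigma)$ and $\pi_1(K)\to\pi_1(\Sigma)$ is injective.
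\end{itemize}
\end{lema}

\begin{proof}
There are at most $b$ pieces. A piece has Euler characteristic $1$ if it is a disk, and at most $0$ otherwise. These numbers add up to
$$\chi(\Sigma)-\chi(K)=b-2\big(g(\Sigma)-g(K)\big).$$
This gives the first claim in (a) and the inequality in (b). If $\pi_1(K)\to\pi_1(\Sigma)$ is onto, the intersection forms of $K$ and $\Sigma$ have the same rank, so $g(K)=g(\Sigma)$. The injectivity in (b) is clear if $K$ is a disk. Otherwise each boundary circle is $\pi_1$-injective on both of its sides, and van Kampen's theorem applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prel}]
(i) By minimality, finitely many iterates of $W$ cover $\M$, and each meets $\M$ in an open and closed subset. So $\M$ splits into finitely many disjoint compact sets, each inside an iterate of $W$. Taking small disjoint neighborhoods of these sets, we get a subsurface $L$ with $\M\subset\inte L$ whose loops are all contractible in $S$. The circles of $\partial L$ bound disks, which are nested or disjoint. Let $\Delta$ be the union of the maximal ones. The set $S\setminus\Delta$ is connected, misses $\partial L$ and contains non-contractible loops. Hence it misses $L$, and $\M\subset\inte\Delta$.

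(ii) Suppose that a closed disk $D$ is a piece of a connected subsurface of $U$. Then $\inte D\cap\M=D\cap\M$ is compact. It must be empty because $\M$ is not small, so $D\subset U$. Filling in these disks, we obtain:
\begin{itemize}
\item[$(*)$] every compact subset of $U$ lies in the interior of a connected subsurface $K\subset U$ none of whose pieces is a disk.
\end{itemize}
By Lemma \ref{euler}, for each such $K$ the map $\pi_1(K)\to\pi_1(S)$ is injective and not onto. Since $\pi_1(S)$ is finitely generated, the same is true for $U$. Thus $U$ is essential or simply connected, and in the second case it is a disk.

Suppose now that $\partial U$ meets $m$ different components of $\M$. Components of a compact space are separated by open and closed sets, so we can cover $\M$ by pairwise disjoint open sets $W_1,\dots,W_m$ which all meet $\partial U$. The set $U\setminus\bigcup_j W_j$ is compact; let $K$ be given for it by $(*)$. For each $i$, join a point of $W_i\cap(U\setminus K)$ to $K$ by a path in $U$. Up to its first contact with $K$ the path stays in $\bigcup_j W_j$, hence in $W_i$. So $W_i$ meets $\partial K$. Each circle of $\partial K$ lies in a single $W_j$, and therefore $m\leq 2g$ by Lemma \ref{euler}(b).
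\end{proof}

\section{Periodic domains.}

Here we show that, when $\M$ is not small, its periodic domains are unbounded, and that there is one if $g\geq 2$.

\begin{prop}\label{bounded}
If $\M$ has a bounded periodic domain, then $\M$ is small.
\end{prop}

\begin{proof}
Let $U$ be such a domain and $\tilde U$ a component of $p^{-1}(U)$. Some power $f^k$, $k\geq1$, has a lift $F$ with $F(\tilde U)=\tilde U$. Then $X=\partial\tilde U$ is a non-empty compact $F$-invariant subset of $p^{-1}(\M)$. The set
$$\Lambda=\{T\in G:\ T(X)\cap X\neq\emptyset\}$$
is finite, and it is permuted by $T\mapsto FTF^{-1}$. Replacing $F$ by a power, and $k$ by the corresponding multiple, we may assume that $F$ commutes with every element of $\Lambda$.

Let $Y\subset X$ be a minimal set of $F$. If $T\in G$ and $T(Y)$ meets $Y$, then $T\in\Lambda$. So $T(Y)$ is also minimal for $F$, and $T(Y)=Y$. All powers of $T$ then belong to $\Lambda$, which forces $T=\mathrm{id}$. Hence $p$ is injective on the compact set $Y$, and therefore on an open neighborhood $O$ of $Y$. Loops in $p(O)$ lift to loops, so they are contractible in $S$.

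The sets $f^i(p(Y))$, $0\leq i<k$, are minimal for $f^k$, so any two are equal or disjoint. Their union is $\M$. Thus $\M\setminus p(Y)$ is compact, and removing it from $p(O)$ leaves an open set $W$ with $W\cap\M=p(Y)$.
\end{proof}

\begin{lema}\label{fuller}
If $g\geq2$ and $\M$ is not small, then $\M$ has a periodic domain.
\end{lema}

\begin{proof}
We recall why $f$ has a periodic point \cite{F}. The map $f_*$ on $H_*(S;\mathbb{Q})$ is invertible, so by the Cayley--Hamilton theorem the identity is a linear combination of the maps $f_*^k$, $k\geq1$. Its Lefschetz number is $\chi(S)\neq0$. Hence some $f^k$ has non-zero Lefschetz number, and has a fixed point $x$.

If $x\in\M$, then $\M$ is finite and therefore small. So $x$ lies in a domain of $\M$, and this domain is periodic.
\end{proof}

\section{Type 2 minimal sets.}

In this section $g\geq2$ and $\M$ is not small.

\subsection{There are finitely many components}

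\begin{prop}\label{finite}
The set $\M$ has finitely many components, and $f$ permutes them cyclically.
\end{prop}

\begin{proof}
By Lemma \ref{fuller} there is a domain $U$ with $f^q(U)=U$ for some $q\geq1$. Minimality gives
$$\M=\partial U\cup\partial f(U)\cup\dots\cup\partial f^{q-1}(U).$$
By Proposition \ref{prel}(ii), $\M$ has at most $2gq$ components. They form a single cycle, again by minimality.
\end{proof}

\subsection{Surgery}\label{surgery}

Assume in addition that $\M$ has an essential domain. Let $n$ be the number of components of $\M$, let $\cont$ be one of them, and put $\varphi=f^n$. Then $\cont$ is minimal for $\varphi$. It lies in no open disk, because $\M$ is not small.

Among the connected subsurfaces containing $\cont$ in their interior, consider those of least genus. Among these, choose one, $P$, with the least number $b$ of boundary circles. Let $S'$ be the closed surface obtained by gluing a closed disk, called a \emph{cap}, to each circle of $\partial P$. We regard $\cont$ as a subset of both $S$ and $S'$.

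\begin{prop}\label{caps}
\begin{itemize}
\item[(a)] $g(S')<g(S)$.
\item[(b)] Each domain of $\cont$ in $S'$ is a disk and contains at most one cap.
\item[(c)] The circles of $\partial P$ are not contractible in $S$. The domains of $\cont$ in $S'$ without a cap are exactly the domains of $\cont$ in $S$ which are disks, and $\#\E(S\setminus\cont)\leq b$.
\item[(d)] Some homeomorphism $\psi$ of $S'$ agrees with $\varphi$ near $\cont$. It satisfies $\psi(D)=\varphi(D)$ for each domain $D$ without a cap, and it permutes the $b$ domains with a cap.
\end{itemize}
\end{prop}

\begin{proof}
(a) An essential domain of $\M$ contains a loop which is not contractible in $S$. A connected subsurface neighborhood of $\cont$ that misses this loop has genus less than $g$, by Lemma \ref{euler}(a).

(b) Let $P'\subset\inte P$ be any connected subsurface neighborhood of $\cont$. By the choice of $P$ we have $g(P')=g(S')$, so the pieces of $P'$ in $S'$ are disks. Adding to $P'$ the pieces that contain no cap gives a subsurface of $P$ of the same genus. It has at least $b$ boundary circles, so no piece contains two caps. Finally, a compact connected subset of a domain of $\cont$ in $S'$ lies in a piece of some such $P'$, and this piece lies in the domain. So the domain is simply connected and contains at most one cap.

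(c) A disk in $S$ bounded by a circle of $\partial P$ would either contain $P$ or be a piece of $P$. In the first case $\cont$ would lie in an open disk. In the second, adding the disk to $P$ would lower $b$. So these circles are not contractible.

A domain of $\cont$, in $S$ or in $S'$, which misses $\partial P$ lies in $\inte P$. It is then a domain in both surfaces, and a disk by (b). Every other domain in $S$ contains a circle of $\partial P$. Hence it is not a disk, and there are at most $b$ such domains.

(d) Take $P'$ as in (b), so small that $\varphi(P')\subset\inte P$. The pieces in $S'$ of both $P'$ and $\varphi(P')$ are disks, one for each boundary circle. So $\varphi|_{P'}$ extends radially over these disks to a homeomorphism $\psi$ of $S'$. By (c), $\varphi$ permutes the domains without a cap. If $D$ is one of them, the domains $\psi(D)$ and $\varphi(D)$ meet near $\cont$, so they are equal. Thus $\psi$ permutes these domains, and it also permutes the remaining ones.
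\end{proof}

\section{Type 3 minimal sets.}

We now turn to small minimal sets.

\begin{prop}\label{three}
If $\M$ is small, then one of its domains is fully essential, the others are bounded disks, and $\M$ is an extension of a periodic orbit or of a minimal Cantor set.
\end{prop}

The semiconjugacy comes from the following lemma.

\begin{lema}\label{shrink}
For $j\geq0$, let $\Delta_j\subset S$ be a finite union of pairwise disjoint closed disks, with $\Delta_{j+1}\subset\inte\Delta_j$. Put $X=\bigcap_j\Delta_j$. There is a continuous surjection $h:S\to S$, homotopic to the identity, whose fibers are the components of $X$ and the points of $S\setminus X$. The set $h(X)$ is totally disconnected.
\end{lema}

\begin{proof}
We define homeomorphisms $h_j$ of $S$, starting with $h_0=\mathrm{id}$. Given $h_j$, compress each disk of $h_j(\Delta_j)$ radially, keeping its boundary fixed, until the part of $h_j(\Delta_{j+1})$ inside it has diameter less than $1/(j+1)$. Let $h_{j+1}$ be $h_j$ followed by these compressions.

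For $i\geq j$ we have $h_i=h_j$ outside $\inte\Delta_j$, and $h_i(D)=h_j(D)$ for each disk $D$ of $\Delta_j$. If $j\geq1$, the diameter of $h_j(D)$ is less than $1/j$. So the maps $h_i$ converge uniformly to a continuous surjection $h$, and for every $j$
$$h=h_j\ \text{ outside }\inte\Delta_j,\qquad h(D)\subset h_j(D)\ \text{ for each disk $D$ of }\Delta_j.$$
Taking $j=0$ shows that $h$ is homotopic to the identity. Letting $j\to\infty$ shows that $h(X)$ is totally disconnected.

A component of $X$ is the intersection of a nested sequence of disks, one from each $\Delta_j$, so $h$ maps it to a point. For large $j$, two given components of $X$ lie in different disks of $\Delta_j$, and any given points of $S\setminus X$ lie outside $\Delta_j$. Since $h_j$ is injective, $h$ makes no further identifications.
\end{proof}

\begin{proof}[Proof of Proposition \ref{three}]
Let $\Delta_0$ be the union of disks given by Proposition \ref{prel}(i), and let $V$ be the domain of $\M$ containing $K_0=S\setminus\inte\Delta_0$. Then $V$ is fully essential. Every other domain lies in a disk of $\Delta_0$, so it is bounded and not fully essential. Hence $f(V)=V$, and minimality gives $\M=\partial V$.

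Exhaust $V$ by connected subsurfaces $K_0,K_1,\dots$ with $K_j\subset\inte K_{j+1}$. By Lemma \ref{euler}(a), each $\Delta_j=S\setminus\inte K_j$ is a union of disjoint closed disks. Their intersection is $X=S\setminus V$. Let $h$ be given by Lemma \ref{shrink}. It is a quotient map and $f$ permutes its fibers, so $h\circ f=\hat f\circ h$ for a homeomorphism $\hat f$ of $S$. The set $h(\M)\subset h(X)$ is minimal for $\hat f$ and totally disconnected. It is a periodic orbit if it has an isolated point, and a Cantor set otherwise.

Let $Q$ be a component of $X$, and write $Q=\bigcap_j D_j$ with $D_j$ a disk of $\Delta_j$. The set $V\cap D_j$ is connected, because $V$ is path connected and contains the circle $\partial D_j$. Since $Q\subset\inte D_j$ for all $j$,
$$Q\cap\M=Q\cap\overline V=\bigcap_j\overline{V\cap D_j}$$
is a decreasing intersection of continua, hence a continuum. As $\M\subset X$, it is a component of $\M$. So each fiber over $h(\M)$ contains exactly one component of $\M$.

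Finally, a domain $U\neq V$ lies in some component $Q$ of $X$, and $\partial U\subset Q\cap\M$. Thus $U$ is a relatively compact component of the complement of the continuum $Q\cap\M$ in the plane $\inte D_0$. It is therefore a disk.
\end{proof}

\section{Proof of Theorem A and Theorem B.}\label{proofs}

\begin{proof}[Proof of Theorem A]
If $\M$ is small, Proposition \ref{three} gives (3). Suppose that it is not. Then each domain is a disk or essential (Proposition \ref{prel}), and the bounded domains are wandering (Proposition \ref{bounded}).

If all domains are disks, the periodic one given by Lemma \ref{fuller} is unbounded, and (1) holds.

Otherwise, let $V$ be an essential domain and $\cont_0$ a component of $\M$ containing a component of $\partial V$. By Proposition \ref{finite}, $\M$ is the union of a finite cycle of components $\cont_i=f^i(\cont_0)$. Each $\cont_i$ contains a component of the boundary of the essential domain $f^i(V)$, so (2) holds.

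The conditions on the domains make the three cases mutually exclusive.
\end{proof}

For case (2i) of Theorem B we need the following result.

\begin{teo}[Matsumoto--Nakayama {\cite[Theorem 1.1]{MN}}]\label{mn}
Suppose that a minimal set of an orientation preserving homeomorphism of the sphere is connected and is not a point. Then exactly two of its domains are invariant, and all the others are wandering.
\end{teo}

\begin{proof}[Proof of Theorem B]
The set $\M$ is not small, by Proposition \ref{three}. Since $f^k$ carries $\cont_0$ to $\cont_k$ and commutes with $f$, it suffices to consider $\cont=\cont_0$. Take $P$, $b$, $S'$ and $\psi$ as in Section \ref{surgery}. Choose an even $m>0$ such that $\hat f=\psi^m$ fixes each of the $b$ domains with a cap, and put $N=mn$. Then $\hat f=f^N$ on $\cont$.

The iterates under $\psi$ of an $\hat f$-minimal subset of $\cont$ partition $\cont$ into finitely many closed sets. As $\cont$ is connected, it is itself minimal for $\hat f$. By Proposition \ref{caps}(a) and (b), $\cont$ is reducible to a type 1 minimal set for $f^N$, namely its own copy in $S'$.

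\medskip
\noindent\emph{The case $g(S')>0$.} The domains of $\cont$ in $S'$ are disks, so $\cont$ is not small in $S'$, by Proposition \ref{three}. Proposition \ref{bounded}, applied to $\hat f$, shows that the $b$ fixed disks are unbounded, and $b\geq\#\E(S\setminus\cont)$. The same proposition, applied to $f$, shows that the bounded domains of $\M$ are wandering. This is (2ii).

\medskip
\noindent\emph{The case $g(S')=0$.} The subsurface $P$ is not a disk, so $b\geq2$. By Theorem \ref{mn}, $b=2$ and the domains without a cap are wandering for $\hat f$. Proposition \ref{caps}(c) and (d) now show that $P$ is an essential annulus, that $\#\E(S\setminus\cont)\leq2$, and that every disk among the domains of $\cont$ in $S$ is wandering for $f^N$. A domain of $\M$ which is a disk has connected boundary, so one of its iterates is a domain of $\cont$. Hence it is wandering.

Let $U_+$ and $U_-$ be the two domains with a cap. By minimality, $\partial U_+=\partial U_-=\cont$. So $Q=S'\setminus(U_+\cup U_-)$ is an annular continuum in $\inte P$ with $\partial Q=\cont$. Let $Q'\subset Q$ be any annular continuum. It is a decreasing intersection of essential closed annuli, which eventually lie in $\inte P$ and then separate the two caps. Thus $S'\setminus Q'$ has exactly two components, $V_+\supset U_+$ and $V_-\supset U_-$. The open set $V_+$ misses $U_-$, so it misses $\partial U_-=\cont$, and therefore $V_+=U_+$. In the same way $V_-=U_-$. Hence $Q'=Q$, so $Q$ is a circloid. This is (2i).
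\end{proof}

\end{document}
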